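\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A Short Proof of Finsler Cone Comparison]{A Short Proof of Comparison for the Finsler Infinity Laplacian via the Logarithmic Laplace Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of Morfe's theorem that viscosity sub- and supersolutions of the infinity Laplace equation of an arbitrary Finsler norm satisfy comparison with cones. The proof tests the equation with one explicit family of smooth functions, the logarithmic Laplace transforms of the dual unit ball. The required estimates come from differentiating a single integral. The same functions yield Morfe's comparison principle for the Dirichlet problem with variable diffusivity, and they extend cone comparison to convex Hamiltonians that are neither differentiable nor homogeneous.
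\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give short proofs of the comparison theorems for the Finsler infinity Laplacian discovered by Morfe \cite{morfe}. Throughout, $\varphi : \R^{d} \to [0,+\infty)$ is a \emph{Finsler norm}: a convex, positively one-homogeneous function that vanishes only at the origin. No symmetry, smoothness, or strict convexity is assumed. Its dual is $\varphi^{*}(p) = \max\{\langle p,q \rangle \mid \varphi(q) \leq 1\}$, and its infinity Laplacian is described by the two operators
\begin{equation*}
G_{\varphi}^{*}(p,X) = \max_{q \in \partial \varphi^{*}(p)} \langle Xq,q \rangle, \qquad G_{*}^{\varphi}(p,X) = \min_{q \in \partial \varphi^{*}(p)} \langle Xq,q \rangle.
\end{equation*}
These operators jump wherever $\varphi^{*}$ fails to be differentiable, which puts them outside the standard uniqueness theory for viscosity solutions.

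The first result concerns the pair of inequalities
\begin{equation} \label{E: dirichlet}
u - c(x) G_{\varphi}^{*}(Du,D^{2}u) \leq f(x), \qquad u - c(x) G_{*}^{\varphi}(Du,D^{2}u) \geq f(x).
\end{equation}
A subsolution satisfies the first in the viscosity sense, a supersolution satisfies the second, and a solution satisfies both.

\begin{theorem}[cf.\ Theorem 1 in \cite{morfe}] \label{T: dirichlet}
Let $U \subseteq \R^{d}$ be bounded and open, let $f : U \to \R$ be bounded and continuous, and let $c : \R^{d} \to [0,+\infty)$ have a Lipschitz square root.
\begin{itemize}
\item[(i)] If $u \in USC(\overline{U})$ is a subsolution and $v \in LSC(\overline{U})$ is a supersolution of \eqref{E: dirichlet} in $U$, and if $u \leq v$ on $\partial U$, then $u \leq v$ in $U$.
\item[(ii)] If, in addition, $c > 0$ on $\overline{U}$, then each $g \in C(\partial U)$ is the boundary value of exactly one solution $u \in C(\overline{U})$, and $u \in C^{\alpha}_{\mathrm{loc}}(U)$ for every $\alpha \in (0,1)$.
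\end{itemize}
\end{theorem}

\begin{remark}
In \cite{morfe}, part (ii) is stated without the positivity of $c$, but some such hypothesis is necessary. If $c \equiv 0$, a continuous solution equals $f$ in $U$. Existence then fails for $f \equiv 0$ and $g \equiv 1$, and H\"older continuity fails whenever it fails for $f$. Uniqueness follows from (i) and needs no positivity.
\end{remark}

\subsection{Minimal Lipschitz Extensions}

Given an open set $U \subseteq \R^{d}$, let $\mathrm{Sub}_{\varphi}(U)$ be the set of $u \in USC(U)$ with $-G_{\varphi}^{*}(Du,D^{2}u) \leq 0$ in $U$, and let $\mathrm{Super}_{\varphi}(U)$ be the set of $v \in LSC(U)$ with $-G_{*}^{\varphi}(Dv,D^{2}v) \geq 0$ in $U$. These classes are linked to the Lipschitz extension problem by the following notion.

\begin{definition}
A function $u \in USC(U)$ belongs to $CCA_{\varphi}(U)$ if, whenever $V \subset\subset U$ is open, $z \in \R^{d} \setminus V$, and $\lambda > 0$, the maximum of $u(x) - \lambda \varphi(x - z)$ over $\overline{V}$ is attained on $\partial V$. A function $v \in LSC(U)$ belongs to $CCB_{\varphi}(U)$ if, for all such $V$, $z$, and $\lambda$, the minimum of $v(x) + \lambda \varphi(z - x)$ over $\overline{V}$ is attained on $\partial V$.
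\end{definition}

A continuous function is a $\varphi$-absolutely minimizing Lipschitz extension ($\varphi$-AMLE) exactly when it lies in both classes, and in that case it solves the $\varphi$-infinity Laplace equation \cite{acj,acjs}. The converse was asked for in \cite{acj} and is the central result of \cite{morfe}.

\begin{theorem}[Theorem 2 in \cite{morfe}] \label{T: cones}
For every Finsler norm $\varphi$ and every open set $U \subseteq \R^{d}$,
\begin{equation*}
\mathrm{Sub}_{\varphi}(U) \subseteq CCA_{\varphi}(U) \quad \text{and} \quad \mathrm{Super}_{\varphi}(U) \subseteq CCB_{\varphi}(U).
\end{equation*}
\end{theorem}

Thus the $\varphi$-AMLE are precisely the viscosity solutions of the equation. By \cite{as,acjs}, these solutions are then determined by their boundary values in bounded domains.

\subsection{Method of Proof}

The norm $\varphi(x)$ is the maximum of $\langle p,x \rangle$ over the dual ball $P = \{\varphi^{*} \leq 1\}$. The idea is to replace this maximum by an exponential average: for $\epsilon > 0$, let
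\begin{equation} \label{E: psi}
\psi_{\epsilon}(x) = \epsilon \log \left( \frac{1}{|P|} \int_{P} e^{\langle p,x \rangle / \epsilon} \, dp \right).
\end{equation}

\begin{prop} \label{P: main}
The functions $\psi_{\epsilon}$ are smooth and convex, $\psi_{\epsilon} \leq \varphi$, and $\psi_{\epsilon} \to \varphi$ locally uniformly as $\epsilon \to 0^{+}$. Moreover, with $\Gamma = 4d^{2}(d+1)^{2}$, for every $x \neq 0$,
\begin{equation} \label{E: main}
1 - \frac{d \epsilon}{\varphi(x)} \leq \varphi^{*}(D\psi_{\epsilon}(x)) \leq 1, \qquad G_{\varphi}^{*}(D\psi_{\epsilon}(x),D^{2}\psi_{\epsilon}(x)) \leq \frac{\Gamma \epsilon}{\varphi(x)^{2}}.
\end{equation}
\end{prop}

The last inequality controls the Hessian in \emph{all} directions $q \in \partial \varphi^{*}(D\psi_{\epsilon}(x))$ at once. It therefore does not matter which direction the equation selects, and the Euclidean proofs of Theorems \ref{T: dirichlet} and \ref{T: cones} go through with $\psi_{\epsilon}$ in place of the Euclidean norm.

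The mechanism behind \eqref{E: main} is as follows. The gradient $D\psi_{\epsilon}(x)$ is the mean of a random point $p \in P$, and $\epsilon D^{2}\psi_{\epsilon}(x)$ is its covariance. For $q$ as above, the random variable $1 - \langle p,q \rangle$ is nonnegative and has mean $O(\epsilon)$. The convexity of $P$ forces its variance to be $O(\epsilon^{2})$.

\subsection{Extensions and Open Problems}

Morfe \cite{morfe} leaves open the case of Hamiltonians that are not positively homogeneous, a problem raised earlier by Armstrong, Crandall, Julin, and Smart \cite{acjs}. It can be solved by using \eqref{E: psi} in one more dimension. Let $H : \R^{d} \to \R$ be convex, with $H(0) = \min H = 0$ and $\{H = 0\}$ bounded. All sublevel sets of $H$ are then compact, and the cones of $H$ are the functions
\begin{equation*}
C_{k}(x) = \max \{ \langle p,x \rangle \mid H(p) \leq k \}, \qquad k \geq 0.
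\end{equation*}

\begin{theorem} \label{T: hamiltonian}
Let $H$ be as above, let $U \subseteq \R^{d}$ be open, and let $u \in USC(U)$ satisfy
\begin{equation} \label{E: aronsson}
- \max \{ \langle D^{2}u \, q, q \rangle \mid q \in \partial H(Du) \} \leq 0 \quad \text{in } U.
\end{equation}
If $V \subset\subset U$ is open, $z \notin V$, and $k \geq 0$, then the maximum of $u(x) - C_{k}(x - z)$ over $\overline{V}$ is attained on $\partial V$.
\end{theorem}

In the setting of \cite{acjs}, where $\{H = 0\}$ also has empty interior, Theorem 4.8 of that paper shows that a bounded continuous function with this property is absolutely subminimizing. Applying this to $(u,H)$ and to $(-u,H(-\,\cdot))$ shows that viscosity solutions of the Aronsson equation are absolute minimizers. Theorem \ref{T: hamiltonian} appears to be new; for $H \in C^{2}$, see Gariepy, Wang, and Yu \cite{gwy}. It is not used in the proofs of the other two theorems.

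The eigenvalue and tug-of-war applications in \cite{morfe} are not revisited here, nor are the abstract comparison results that are formulated there in terms of regularized norms. Comparison for \eqref{E: dirichlet} in unbounded domains, another question from \cite{morfe}, is also not addressed.

\subsection{Related Literature}

\subsubsection{Cone comparison and gradient discontinuities}
For the Euclidean norm, Theorem \ref{T: cones} goes back to Jensen \cite{jensen} and Crandall, Evans, and Gariepy \cite{ceg}. Aronsson, Crandall, and Juutinen \cite{acj} treated norms whose duals are differentiable away from the origin. The device of bending a cone by a concave function, used below, is standard in this literature.

Handling gradient discontinuities with a specially adapted smooth test function is an idea developed by Ishii \cite{ishii} for level-set equations and by Crandall, Gunnarsson, and Wang \cite{cgw} for the infinity Laplacian. Morfe and Souganidis \cite{ms} pursued it to cover $C^{2}$ norms, polyhedral norms, and all norms in the plane. The present proof follows that strategy. The difference is that the Hessian of a ``shielding norm'' in \cite{ms} must vanish exactly in the relevant directions, whereas that of $\psi_{\epsilon}$ is only small in them.

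The closest work is \cite{morfe}, which contains the only earlier proof for general $\varphi$ known to the author. That proof passes to $C^{1,1}$ norms that are approximate supersolutions, touches them by conical functions attached to faces of the unit ball, mollifies those functions, and identifies the limiting Hessians by a blow-up analysis involving normal cones. Proposition \ref{P: main} replaces all four steps.

\subsubsection{The logarithmic Laplace transform}
The function \eqref{E: psi} is a familiar tool in convex geometry; see, for instance, Klartag \cite{klartag}. Up to normalization, its Legendre transform is the entropic barrier of Bubeck and Eldan \cite{be}, and the theory of such barriers suggested its use here. Neither inequality in Lemma \ref{L: moments} below is claimed as new. The first appears in work of Kalai and Vempala \cite{kv}. The second is a reverse H\"older inequality of a type well known for log-concave measures \cite{borell}; it also expresses, up to a constant, that the Dikin ellipsoids \cite{nn} of the entropic barrier lie in $P$. Both are proved from scratch below. The contribution of this paper is to observe that they overcome the discontinuities of the Finsler infinity Laplacian.

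\subsection{Organization of the Paper}
Section \ref{S: prelim} lists a few standard facts. Section \ref{S: approx} contains the entire proof of Theorem \ref{T: cones}. Theorem \ref{T: dirichlet}(i) is proved in Section \ref{S: bounded}, and Theorems \ref{T: dirichlet}(ii) and \ref{T: hamiltonian} in Section \ref{S: applications}.

\subsection{Notation}
The Euclidean inner product and norm are $\langle \cdot,\cdot \rangle$ and $\|\cdot\|$, and $|P|$ is the volume of $P$. For a symmetric matrix $X$, write $Q_{X}(q) = \langle Xq,q \rangle$. The symbols $USC$ and $LSC$ denote the upper and lower semicontinuous functions, and $V \subset\subset U$ means that $\overline{V}$ is a compact subset of $U$.

\section{Preliminaries} \label{S: prelim}

\subsection{Viscosity Solutions}
Differential inequalities are meant in the viscosity sense \cite{user}. For example, $u \in \mathrm{Sub}_{\varphi}(U)$ means that $G_{\varphi}^{*}(D\theta(x),D^{2}\theta(x)) \geq 0$ whenever $\theta$ is smooth and $u - \theta$ has a local maximum at $x \in U$.

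The following consequence of compactness will be called \emph{stability of maximizers}. Suppose that $w$ is upper semicontinuous on a compact set, on which continuous functions $\theta_{j}$ converge uniformly to $\theta$. Then every cluster point of a sequence of maximizers of $w - \theta_{j}$ maximizes $w - \theta$. In particular, an open set containing all maximizers of $w - \theta$ contains all maximizers of $w - \theta_{j}$ for large $j$.

\subsection{Properties of Finsler Norms}
The dual ball $P$ is compact and convex, and the origin is an interior point. By duality, $\varphi(x) = \max_{p \in P} \langle p,x \rangle$ and $\langle p,x \rangle \leq \varphi^{*}(p)\varphi(x)$. For every $p \in \R^{d}$,
\begin{equation} \label{E: subdiff}
\partial \varphi^{*}(p) = \{ q \in \R^{d} \mid \varphi(q) \leq 1, \ \langle p,q \rangle = \varphi^{*}(p) \}.
\end{equation}
It follows that $G_{\varphi}^{*}$ is upper semicontinuous, $G_{*}^{\varphi}$ is lower semicontinuous, and $\partial \varphi^{*}(tp) = \partial \varphi^{*}(p)$ for $t > 0$. If $\theta = h(\psi)$ with $h$ and $\psi$ of class $C^{2}$, then $D^{2}\theta = h'(\psi) D^{2}\psi + h''(\psi) D\psi \otimes D\psi$. Hence, by \eqref{E: subdiff}, wherever $h'(\psi) > 0$,
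\begin{equation} \label{E: chain}
G_{\varphi}^{*}(D\theta,D^{2}\theta) = h'(\psi) \, G_{\varphi}^{*}(D\psi,D^{2}\psi) + h''(\psi) \, \varphi^{*}(D\psi)^{2}.
\end{equation}
Finally, the reflected norm $\check{\varphi}(x) = \varphi(-x)$ has $\partial \check{\varphi}^{*}(-p) = -\partial \varphi^{*}(p)$, so
\begin{equation} \label{E: reflect}
G_{\check{\varphi}}^{*}(-p,-X) = -G_{*}^{\varphi}(p,X).
\end{equation}

\section{Smooth Approximation} \label{S: approx}

This section first deduces cone comparison from Proposition \ref{P: main} and then proves the proposition.

\subsection{Application to Cone Comparison}

\begin{proof}[Proof of Theorem \ref{T: cones}]
Let $u \in \mathrm{Sub}_{\varphi}(U)$, and suppose that comparison from above fails for some $V$, $z$, and $\lambda$. After a translation, $z = 0$. Thus $0 \notin V$, and all maximizers of $u - \lambda \varphi$ over $\overline{V}$ lie in $V$. Let $h(s) = \lambda s - \frac{\gamma}{2} s^{2}$, where $\gamma > 0$ is so small that $h'(\varphi) > 0$ on $\overline{V}$ and all maximizers of $u - h(\varphi)$ over $\overline{V}$ still lie in $V$.

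Let $x_{\epsilon}$ maximize $u - h(\psi_{\epsilon})$ over $\overline{V}$. By stability of maximizers, $x_{\epsilon} \to x_{0} \in V$ along a sequence $\epsilon \to 0^{+}$. In particular, $x_{0} \neq 0$ and $h'(\psi_{\epsilon}(x_{\epsilon})) \to h'(\varphi(x_{0})) > 0$. For small $\epsilon$ in this sequence, the subsolution property, \eqref{E: chain}, and \eqref{E: main} give
\begin{equation*}
0 \leq h'(\psi_{\epsilon}(x_{\epsilon})) \, \frac{\Gamma \epsilon}{\varphi(x_{\epsilon})^{2}} - \gamma \left( 1 - \frac{d\epsilon}{\varphi(x_{\epsilon})} \right)^{2}.
\end{equation*}
The right-hand side tends to $-\gamma$, a contradiction. Hence $u \in CCA_{\varphi}(U)$.

If $v \in \mathrm{Super}_{\varphi}(U)$, then $-v \in \mathrm{Sub}_{\check{\varphi}}(U)$ by \eqref{E: reflect}. Therefore $-v \in CCA_{\check{\varphi}}(U)$, which is the statement that $v \in CCB_{\varphi}(U)$.
\end{proof}

\subsection{Proof of Proposition \ref{P: main}}

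Fix $x \in \R^{d}$ and $\epsilon > 0$. Define an affine function $Z$, and an average $\E$ of functions on $P$, by
\begin{equation*}
Z(p) = \frac{\varphi(x) - \langle p,x \rangle}{\epsilon}, \qquad \E[g] = \frac{\int_{P} g(p) e^{-Z(p)} \, dp}{\int_{P} e^{-Z(p)} \, dp}.
\end{equation*}
Note that $\min_{P} Z = 0$. Differentiation under the integral sign in \eqref{E: psi} shows that $\psi_{\epsilon}$ is smooth and that
\begin{equation} \label{E: derivatives}
D\psi_{\epsilon}(x) = \E[p], \qquad \epsilon \, Q_{D^{2}\psi_{\epsilon}(x)}(q) = \E\big[ \langle p,q \rangle^{2} \big] - \E\big[ \langle p,q \rangle \big]^{2}.
\end{equation}
In particular, $D\psi_{\epsilon}(x) \in P$ and $D^{2}\psi_{\epsilon}(x) \geq 0$.

\begin{lemma} \label{L: moments}
For all $x, q \in \R^{d}$ and $\epsilon > 0$,
\begin{align}
\varphi(x) - \langle D\psi_{\epsilon}(x), x \rangle &\leq d \epsilon, \label{E: first} \\
\epsilon \, Q_{D^{2}\psi_{\epsilon}(x)}(q) &\leq 4(d+1)^{2} \big( \varphi(q) - \langle D\psi_{\epsilon}(x), q \rangle \big)^{2}. \label{E: second}
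\end{align}
\end{lemma}

\begin{proof}
Let $g$ be an affine function that is nonnegative on $P$, and let $a \in P$. For $0 < t \leq 1$, convexity gives $a + t(P - a) \subseteq P$. Hence
\begin{equation*}
I(t) = \int_{a + t(P - a)} g e^{-Z} \, dp = t^{d} \int_{P} (g e^{-Z})(a + t(p - a)) \, dp
\end{equation*}
satisfies $I(t) \leq I(1)$. Since $g$ and $Z$ are affine, it follows that
\begin{equation*}
0 \leq I'(1) = \int_{P} \Big( d \cdot g + \big( g - g(a) \big) - g \, \big( Z - Z(a) \big) \Big) e^{-Z} \, dp.
\end{equation*}
Equivalently,
\begin{equation} \label{E: dilation}
g(a) + \E[gZ] \leq \big( d + 1 + Z(a) \big) \, \E[g].
\end{equation}

First choose $a$ with $Z(a) = 0$. Taking $g = 1$ in \eqref{E: dilation} gives $\E[Z] \leq d$, which is \eqref{E: first}. Taking $g = Z$ gives $\E[Z^{2}] \leq (d+1) \E[Z] \leq (d+1)^{2}$.

Next take $g(p) = \varphi(q) - \langle p,q \rangle$ and let $a$ be arbitrary. Since $\E[gZ] \geq 0$, inequality \eqref{E: dilation} shows that $0 \leq g \leq (d + 1 + Z) \E[g]$ at every point of $P$. Squaring and averaging,
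\begin{equation*}
\E[g^{2}] \leq 2 \big( (d+1)^{2} + \E[Z^{2}] \big) \, \E[g]^{2} \leq 4(d+1)^{2} \, \E[g]^{2}.
\end{equation*}
By \eqref{E: derivatives}, $\E[g] = \varphi(q) - \langle D\psi_{\epsilon}(x),q \rangle$, and the left-hand side of \eqref{E: second} is the variance of $g$, which is at most $\E[g^{2}]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: main}]
Smoothness and convexity were noted above, and $\psi_{\epsilon} \leq \varphi$ is clear from \eqref{E: psi}. The number $e^{\psi_{\epsilon}(x)}$ is the $L^{1/\epsilon}$ norm of $p \mapsto e^{\langle p,x \rangle}$ for the uniform probability measure on $P$. It converges to the $L^{\infty}$ norm, which is $e^{\varphi(x)}$ because $P$ is the closure of its interior. The convergence $\psi_{\epsilon} \to \varphi$ is locally uniform because the gradients lie in the bounded set $P$.

Now let $x \neq 0$ and $\bar{p} = D\psi_{\epsilon}(x) \in P$. Since $\langle \bar{p},x \rangle \leq \varphi^{*}(\bar{p})\varphi(x)$, \eqref{E: first} gives
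\begin{equation*}
0 \leq 1 - \varphi^{*}(\bar{p}) \leq \frac{d\epsilon}{\varphi(x)}.
\end{equation*}
If $q \in \partial \varphi^{*}(\bar{p})$, then $0 \leq \varphi(q) - \langle \bar{p},q \rangle \leq 1 - \varphi^{*}(\bar{p})$ by \eqref{E: subdiff}. Inserting these bounds into \eqref{E: second} yields $Q_{D^{2}\psi_{\epsilon}(x)}(q) \leq \Gamma \epsilon / \varphi(x)^{2}$.
\end{proof}

This completes the proof of Theorem \ref{T: cones}.

\section{Comparison in Bounded Domains} \label{S: bounded}

The proof of Theorem \ref{T: dirichlet}(i) is the usual doubling of variables. It uses the maximum principle for semicontinuous functions in the following form, where $\overline{J}^{2,\pm}$ are the closed semijets.

\begin{theorem*}[Theorem 3.2 in \cite{user}]
Let $U$ be open, $u \in USC(U)$, $v \in LSC(U)$, and $\Theta \in C^{2}(\R^{d})$. Suppose that $(x,y) \in U \times U$ is a local maximum point of $(x',y') \mapsto u(x') - v(y') - \Theta(x' - y')$, and set $p = D\Theta(x - y)$ and $A = D^{2}\Theta(x - y)$. Then, for each $\eta > 0$, there are symmetric matrices $X$ and $Y$ such that $(p,X) \in \overline{J}^{2,+}u(x)$, $(p,Y) \in \overline{J}^{2,-}v(y)$, and
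\begin{equation} \label{E: sums}
Q_{X}(a) - Q_{Y}(b) \leq Q_{A}(a - b) + \eta \|a - b\|^{2} \quad \text{for all } a,b \in \R^{d}.
\end{equation}
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{T: dirichlet}(i)]
Write $\sigma = \sqrt{c}$ and $\bar{c} = \max_{\overline{U}} c$, and fix $L$ such that $|\sigma(x) - \sigma(y)| \leq L \varphi(x - y)$ for all $x$ and $y$. Suppose that $M = \max_{\overline{U}} (u - v) > 0$. For $\beta > 0$, consider
\begin{equation*}
\Phi_{\beta}(x,y) = u(x) - v(y) - \beta^{-1} \varphi(x - y)^{3} \quad \text{on } \overline{U} \times \overline{U}.
\end{equation*}
By the standard penalization lemma \cite[Proposition 3.7]{user}, any maximizers $(x_{\beta},y_{\beta})$ of $\Phi_{\beta}$ satisfy
\begin{equation} \label{E: penalty}
\beta^{-1} \varphi(x_{\beta} - y_{\beta})^{3} \to 0 \quad \text{as } \beta \to 0^{+},
\end{equation}
and their cluster points have the form $(z,z)$ with $u(z) - v(z) = M$. Such points $z$ lie in $U$. Consequently, all maximizers of $\Phi_{\beta}$ lie in $U \times U$ when $\beta$ is small, and $f(x_{\beta}) - f(y_{\beta}) \to 0$.

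Fix such a $\beta$, and let $\Theta_{\epsilon} = \beta^{-1} \max\{\psi_{\epsilon},0\}^{3}$, which is a $C^{2}$ function. Let $(x,y)$, depending on $\epsilon$, maximize $u(x) - v(y) - \Theta_{\epsilon}(x - y)$ over $\overline{U} \times \overline{U}$. By stability of maximizers, $(x,y) \in U \times U$ for small $\epsilon$. Since $\Theta_{\epsilon} \geq 0 = \Theta_{\epsilon}(0)$, one also has $u(x) - v(y) \geq M$.

Let $p$, $A$, $X$, and $Y$ be as in the theorem above. By the semicontinuity of $G_{\varphi}^{*}$ and $G_{*}^{\varphi}$, the viscosity inequalities hold on the closed semijets. Thus there are $q_{1},q_{2} \in \partial \varphi^{*}(p)$ such that
\begin{equation*}
M \leq f(x) - f(y) + Q_{X}(\sigma(x) q_{1}) - Q_{Y}(\sigma(y) q_{2}).
\end{equation*}
Apply \eqref{E: sums} and let $\eta \to 0^{+}$. Since $\partial \varphi^{*}(p)$ is compact, this yields $q_{1},q_{2} \in \partial \varphi^{*}(p)$ for which
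\begin{equation} \label{E: doubled}
M \leq f(x) - f(y) + Q_{A}(\xi), \qquad \xi = \sigma(x) q_{1} - \sigma(y) q_{2}.
\end{equation}

To estimate $Q_{A}(\xi)$, put $s = \psi_{\epsilon}(x - y)$ and $r = \varphi(x - y)$. If $s \leq 0$, then $A = 0$. Otherwise $0 < s \leq r$, and, with $\bar{p} = D\psi_{\epsilon}(x - y)$ and $B = D^{2}\psi_{\epsilon}(x - y) \geq 0$,
\begin{equation*}
\beta p = 3s^{2} \bar{p}, \qquad \beta A = 3s^{2} B + 6s \, \bar{p} \otimes \bar{p}.
\end{equation*}
In this case $q_{1},q_{2} \in \partial \varphi^{*}(\bar{p})$, so \eqref{E: main} and \eqref{E: subdiff} give
\begin{gather*}
Q_{B}(\xi) \leq 2c(x) Q_{B}(q_{1}) + 2c(y) Q_{B}(q_{2}) \leq 4 \bar{c} \, \Gamma \epsilon r^{-2}, \\
|\langle \bar{p},\xi \rangle| = |\sigma(x) - \sigma(y)| \, \varphi^{*}(\bar{p}) \leq Lr.
\end{gather*}
In either case, \eqref{E: doubled} implies that
\begin{equation*}
M \leq f(x) - f(y) + 12 \bar{c} \, \Gamma \beta^{-1} \epsilon + 6L^{2} \beta^{-1} \varphi(x - y)^{3}.
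\end{equation*}
Along a sequence $\epsilon \to 0^{+}$, the points $(x,y)$ converge to a maximizer $(x_{\beta},y_{\beta})$ of $\Phi_{\beta}$, and hence
\begin{equation*}
M \leq f(x_{\beta}) - f(y_{\beta}) + 6L^{2} \beta^{-1} \varphi(x_{\beta} - y_{\beta})^{3}.
\end{equation*}
Letting $\beta \to 0^{+}$ and using \eqref{E: penalty} gives $M \leq 0$, a contradiction.
\end{proof}

\section{Applications} \label{S: applications}

\subsection{Existence and H\"older Regularity}

As in \cite{morfe}, these follow from comparison and Perron's method, with powers of $\varphi$ as barriers.

\begin{proof}[Proof of Theorem \ref{T: dirichlet}(ii)]
\textit{Step one: barriers.} Fix $\alpha \in (0,1)$. On any compact subset of $\R^{d} \setminus \{0\}$, the functions $b_{\epsilon} = \psi_{\epsilon}^{\alpha}$ are smooth for small $\epsilon$ and converge uniformly to $b = \varphi^{\alpha}$. By \eqref{E: chain} and \eqref{E: main}, uniformly on such a set,
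\begin{equation*}
G_{*}^{\varphi}(Db_{\epsilon},D^{2}b_{\epsilon}) \leq G_{\varphi}^{*}(Db_{\epsilon},D^{2}b_{\epsilon}) \leq -\alpha(1 - \alpha) \varphi^{\alpha - 2} + o(1).
\end{equation*}
Since $G_{*}^{\varphi}$ is lower semicontinuous, the inequality passes to the limit in the viscosity sense: $-G_{*}^{\varphi}(Db,D^{2}b) \geq \alpha(1 - \alpha) \varphi^{\alpha - 2}$ in $\R^{d} \setminus \{0\}$.

Let $R = \max\{\varphi(x - z) \mid x,z \in \overline{U}\}$ and $\kappa = \alpha(1 - \alpha) R^{\alpha - 2} \min_{\overline{U}} c > 0$. If $z \in \overline{U}$, $m \in \R$, and $\kappa K > |m| + \sup |f|$, then, by the previous paragraph and \eqref{E: reflect}, the functions
\begin{equation} \label{E: barriers}
m + K \varphi(\cdot - z)^{\alpha} \quad \text{and} \quad m - K \varphi(z - \cdot)^{\alpha}
\end{equation}
are respectively a supersolution and a subsolution of \eqref{E: dirichlet} in $U \setminus \{z\}$.

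\textit{Step two: existence.} Let $u$ be the pointwise supremum of all subsolutions in $USC(\overline{U})$ that are at most $g$ on $\partial U$. Fix $z \in \partial U$ and $\delta > 0$. For large $K$, the first function in \eqref{E: barriers} with $m = g(z) + \delta$ lies above $g$ on $\partial U$, and the second with $m = g(z) - \delta$ lies below it. By part (i) and the definition of $u$,
\begin{equation*}
g(z) - \delta - K \varphi(z - \cdot)^{\alpha} \leq u \leq g(z) + \delta + K \varphi(\cdot - z)^{\alpha} \quad \text{in } \overline{U}.
\end{equation*}
Hence the upper and lower semicontinuous envelopes $u^{*}$ and $u_{*}$ both equal $g$ on $\partial U$. By Perron's method \cite[Lemmas 4.2 and 4.4]{user}, $u^{*}$ is a subsolution and $u_{*}$ is a supersolution. (The proofs of those lemmas need only that $G_{\varphi}^{*}$ is upper semicontinuous, $G_{*}^{\varphi}$ is lower semicontinuous, both are nondecreasing in $X$, and $G_{*}^{\varphi} \leq G_{\varphi}^{*}$.) Part (i) now gives $u^{*} \leq u_{*}$, so $u$ is a continuous solution. It also gives uniqueness.

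\textit{Step three: regularity.} Let $V \subset\subset U$. Choose $K$ so that $\kappa K > \sup |u| + \sup |f|$ and $K \varphi(x - z)^{\alpha} \geq 2 \sup |u|$ for all $x \in \partial U$ and $z \in V$. For each $z \in V$, part (i) applied in $U \setminus \{z\}$ gives $u \leq u(z) + K \varphi(\cdot - z)^{\alpha}$. Therefore $u \in C^{\alpha}(V)$.
\end{proof}

\subsection{Convex Hamiltonians}

Without homogeneity, the chain rule \eqref{E: chain} is unavailable. Instead, the cone is written as a minimum over an extra variable $t$, in a variant of the familiar relation between cones and the Hopf--Lax formula (cf.\ \cite{acjs}), and it is bent in that variable.

\begin{proof}[Proof of Theorem \ref{T: hamiltonian}]
Translate so that $z = 0$. Since $C_{k} \to C_{0}$ locally uniformly as $k \to 0^{+}$, it suffices to treat $k > 0$.

\textit{Step one: lifting.} The set
\begin{equation*}
P = \{ (p,s) \in \R^{d} \times \R \mid s \geq -1, \ H(p) + s \leq k \}
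\end{equation*}
is compact and convex, with the origin in its interior. It is therefore the dual ball of the Finsler norm on $\R^{d+1}$ given by
\begin{equation*}
\varphi(x,t) = \max_{(p,s) \in P} \big( \langle p,x \rangle + st \big) = \max_{-1 \leq s \leq k} \big( C_{k-s}(x) + st \big).
\end{equation*}
Taking $s = 0$ shows that $\varphi(x,t) \geq C_{k}(x)$. Equality holds when $-t$ is a supergradient at $s = 0$ of the function $s \mapsto C_{k-s}(x)$, which is concave because $P$ is convex. Thus $C_{k}(x) = \min_{t} \varphi(x,t)$.

Suppose that the conclusion fails. Then the maximizers of $u(x) - \varphi(x,t)$ over $\overline{V} \times \R$ form a nonempty compact subset of $W = V \times (-T,T)$ for some $T$. Fix $\gamma > 0$ so small that all maximizers of $u(x) - \varphi(x,t) + \gamma t^{2}$ over $\overline{W}$ lie in $W$. Define $\psi_{\epsilon}$ on $\R^{d+1}$ by \eqref{E: psi}, set $\Psi_{\epsilon}(x,t) = \psi_{\epsilon}(x,t) - \gamma t^{2}$, and let $(x_{\epsilon},t_{\epsilon})$ maximize $u(x) - \Psi_{\epsilon}(x,t)$ over $\overline{W}$. Along a sequence $\epsilon \to 0^{+}$, these points converge to a point of $W$. In particular, they eventually lie in $W$, and $x_{\epsilon}$ stays away from the origin.

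\textit{Step two: the Hessian bound.} Let $(\bar{p},\bar{s}) = D\psi_{\epsilon}(x_{\epsilon},t_{\epsilon}) \in P$, $B = D^{2}\psi_{\epsilon}(x_{\epsilon},t_{\epsilon})$, and $\tau = k - H(\bar{p}) - \bar{s} \geq 0$. Put $p' = \bar{p} + (d+2) \epsilon \|x_{\epsilon}\|^{-2} x_{\epsilon}$. By \eqref{E: first} in dimension $d+1$,
\begin{equation*}
\langle p',x_{\epsilon} \rangle + \bar{s} t_{\epsilon} \geq \varphi(x_{\epsilon},t_{\epsilon}) + \epsilon,
\end{equation*}
so $(p',\bar{s}) \notin P$. Since $\bar{s} \geq -1$, this means that $H(p') + \bar{s} > k$. As $H$ is locally Lipschitz, $\tau < H(p') - H(\bar{p}) = O(\epsilon)$. For $q \in \partial H(\bar{p})$ and $(p,s) \in P$,
\begin{equation*}
\langle p - \bar{p}, q \rangle + s - \bar{s} \leq H(p) - H(\bar{p}) + s - \bar{s} \leq \tau.
\end{equation*}
Maximizing over $P$ gives $0 \leq \varphi(q,1) - \langle (\bar{p},\bar{s}),(q,1) \rangle \leq \tau$. By \eqref{E: second}, $Q_{B}(q,1) = O(\epsilon)$ uniformly for $q \in \partial H(\bar{p})$.

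\textit{Step three: eliminating $t$.} The function $\Psi_{\epsilon}(x_{\epsilon},\cdot)$ has a local minimum at $t_{\epsilon}$, so $\partial_{t} \Psi_{\epsilon} = 0$ and $\partial_{t}^{2} \Psi_{\epsilon} \geq 0$ at $(x_{\epsilon},t_{\epsilon})$. With $e = (0,1) \in \R^{d} \times \R$, the matrix
\begin{equation*}
N = D^{2}\Psi_{\epsilon}(x_{\epsilon},t_{\epsilon}) + \gamma \, e \otimes e = B - \gamma \, e \otimes e
\end{equation*}
therefore satisfies $Q_{N}(e) \geq \gamma > 0$. Hence, for each $q \in \R^{d}$, the quadratic polynomial $r \mapsto Q_{N}(q,r)$ has a unique minimizer $\ell(q)$, which depends linearly on $q$. Let
\begin{equation*}
\theta(x) = \Psi_{\epsilon}\big( x, \, t_{\epsilon} + \ell(x - x_{\epsilon}) \big).
\end{equation*}
Then $u - \theta$ has a local maximum at $x_{\epsilon}$, and $D\theta(x_{\epsilon}) = \bar{p}$. For every $q \in \partial H(\bar{p})$,
\begin{equation*}
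Q_{D^{2}\theta(x_{\epsilon})}(q) \leq Q_{N}(q,\ell(q)) \leq Q_{N}(q,1) = Q_{B}(q,1) - \gamma = O(\epsilon) - \gamma.
\end{equation*}
For small $\epsilon$, this contradicts \eqref{E: aronsson}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acjs} S.~N. Armstrong, M.~G. Crandall, V.~Julin, and C.~K. Smart, \emph{Convexity criteria and uniqueness of absolutely minimizing functions}, Arch. Ration. Mech. Anal. \textbf{200} (2011), 405--443.

\bibitem{as} S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 381--384.

\bibitem{acj} G.~Aronsson, M.~G. Crandall, and P.~Juutinen, \emph{A tour of the theory of absolutely minimizing functions}, Bull. Amer. Math. Soc. \textbf{41} (2004), 439--505.

\bibitem{borell} C.~Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. \textbf{12} (1974), 239--252.

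\bibitem{be} S.~Bubeck and R.~Eldan, \emph{The entropic barrier: a simple and optimal universal self-concordant barrier}, arXiv:1412.1587.

\bibitem{ceg} M.~G. Crandall, L.~C. Evans, and R.~F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.

\bibitem{cgw} M.~G. Crandall, G.~Gunnarsson, and P.~Wang, \emph{Uniqueness of $\infty$-harmonic functions and the eikonal equation}, Comm. Partial Differential Equations \textbf{32} (2007), 1587--1615.

\bibitem{user} M.~G. Crandall, H.~Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{gwy} R.~Gariepy, C.~Wang, and Y.~Yu, \emph{Generalized cone comparison principle for viscosity solutions of the Aronsson equation and absolute minimizers}, Comm. Partial Differential Equations \textbf{31} (2006), 1027--1046.

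\bibitem{ishii} H.~Ishii, \emph{Degenerate parabolic PDEs with discontinuities and generalized evolutions of surfaces}, Adv. Differential Equations \textbf{1} (1996), 51--72.

\bibitem{jensen} R.~Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

\bibitem{kv} A.~T. Kalai and S.~Vempala, \emph{Simulated annealing for convex optimization}, Math. Oper. Res. \textbf{31} (2006), 253--266.

\bibitem{klartag} B.~Klartag, \emph{On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. \textbf{16} (2006), 1274--1290.

\bibitem{morfe} P.~S. Morfe, \emph{Comparison principles for the Finsler infinity Laplacian with applications to minimal Lipschitz extensions}, arXiv:2405.05684.

\bibitem{ms} P.~S. Morfe and P.~E. Souganidis, \emph{Comparison principles for second-order elliptic/parabolic equations with discontinuities in the gradient compatible with Finsler norms}, arXiv:2110.09377.

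\bibitem{nn} Y.~Nesterov and A.~Nemirovskii, \emph{Interior-Point Polynomial Algorithms in Convex Programming}, SIAM, Philadelphia, 1994.

\end{thebibliography}

\end{document}
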